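\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\ug}{\mathfrak{u}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\tp}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
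\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Supersymmetric pairs of arbitrary affine type\\ and rational involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify Satake diagrams for all symmetrizable affine Lie superalgebras, twisted and exceptional ones included, in every polarization. For each diagram we find all toric mixture parameters that give a proper spherical subalgebra. Every such subalgebra has an Iwasawa decomposition. Modulo the centre, it is the fixed point set of an involution that is rational in the loop parameter and solves the classical Reflection equation. The exceptional types require five new selection rules, three of which have white rank two.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper extends the classification of affine supersymmetric pairs by Mudrov and Stukopin \cite{MS}. A decorated Dynkin diagram of an affine Lie superalgebra $\hat\g$ defines a family of spherical subalgebras $\kg\subset\hat\g$ that depend on mixture parameters. These are graded analogs of the classical limits of the coideal subalgebras of Letzter and Kolb \cite{Let,Ko}. As $\kg$ is given by generators, the first problem is to decide when $\kg\neq\hat\g$.

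For Kac--Moody Lie algebras, Regelskis and Vlaar \cite{RV} found the diagrams and parameters for which $\kg$ has an Iwasawa decomposition. Algethami, Mudrov and Stukopin treated finite dimensional general linear and orthosymplectic superalgebras in \cite{AMS1,AMS2}. Their selection rules discard the diagrams that always give the whole algebra. The main result of \cite{MS} concerns the non-twisted affinizations of the same two series: a diagram obeying the selection rules gives a proper subalgebra for {\em some} parameters. It is proved diagram by diagram, with the help of matrix invariants. On the quantum side there are results for finite type with even Levi subalgebras \cite{SW,CRZ}, for certain pairs of affine type $A$ \cite{Cui}, and for diagrams without black nodes \cite{KY}.

Our main result, Theorem \ref{main}, goes beyond \cite{MS} in three respects.

First, it covers all symmetrizable affine Lie superalgebras. A diagram is non-trivial if and only if it avoids eight explicit sub-diagrams. Three of them underlie the known selection rules. The other five, of types $F(4)$, $G(3)$ and $G(3)^{(1)}$, are new, and three of those cannot be detected in white rank one.

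Second, it determines {\em all} toric parameters for which $\kg$ is proper. They form a coset of a subtorus, with one equation for each sub-diagram of two specified shapes.

Third, it identifies $\kg$. A proper toric subalgebra has an Iwasawa decomposition, and its image in the loop algebra consists of all solutions of
$$
\Kc(z)\,y(z)=y(z^{-1})
$$
for a unique rational function $\Kc$ with values in automorphisms. This function solves the classical Reflection equation (Proposition \ref{CRE}). The description applies in particular to the ``waif'' diagrams, for which \cite{MS} obtains a matrix invariant only after leaving the toric family.

We construct $\Kc$ by a classical version of the recursion for the quasi K-matrix of Bao--Wang and Balagovi\'c--Kolb \cite{BW,BK}. The principle that obstructions come from defining relations is already present there and in \cite{KY}. In our setting an obstruction is a 2-cocycle of the positive nilpotent subalgebra, and most of the work consists in locating its weight. For that we use Zhang's presentation of finite dimensional superalgebras \cite{Z} and an argument modelled on that of Gabber and Kac \cite{GK}. The passage from a formal solution to a rational one is in the spirit of \cite{AV}.

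We do not treat quantization. When the mixed generators have Cartan summands, we prove that our conditions remain necessary, which suffices for the classification of diagrams. We do not determine which Cartan summands are admissible.

Section \ref{Sec_affine} recalls affine Lie superalgebras and their root bases. Section \ref{Sec_Satake} states the theorem and proves the selection rules. Section \ref{Sec_weights} studies the cocycles. In Section \ref{Sec_K} we construct $\Kc$ and finish the proof.

\section{Affine Lie superalgebras}
\label{Sec_affine}

The facts collected in this section are standard, see \cite{vdL,Y}. Let $\hat\g$ be the derived algebra of an indecomposable symmetrizable affine Kac--Moody superalgebra, with an arbitrary basis $\hat\Pi$ of simple roots. It is graded by $Q=\Z\hat\Pi$ and generated by elements $e_\al,f_\al$, $\al\in\hat\Pi$. Its Cartan subalgebra is $\hat\h=\{h_\la\}_{\la\in\C\hat\Pi}$, and
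\begin{equation}
\label{Chev}
[e_\al,f_{\al'}]=\dt_{\al\al'}h_\al,\qquad [h_\la,e_\al]=(\la,\al)e_\al,\qquad [h_\la,f_\al]=-(\la,\al)f_\al .
\end{equation}
Every non-zero graded ideal meets $\hat\h$. We write $\hat\g_+$ for the subalgebra generated by the $e_\al$. The invariant form is normalized by $(e_\al,f_\al)=1$, so that $[x,y]=(x,y)h_\mu$ for $x\in\hat\g_\mu$, $y\in\hat\g_{-\mu}$.

A weight orthogonal to $Q$ is called {\em radical}. The elements $h_\la$ with radical $\la$ form the centre of $\hat\g$, which is also the kernel of the form. The quotient $\bar\g$ by the centre is graded simple. It is a loop algebra
$$
\bar\g=\bigoplus_{j\in\Z}\g_{(j\bmod t)}\,z^j\ \subset\ \g[z^{\pm1}]
$$
of a simple finite dimensional Lie superalgebra $\g$, twisted by an automorphism of order $t\geqslant1$. The variable $z$ has weight $\dt$. Roots outside $\Z\dt$ are called real. They are not radical and have multiplicity one. The radical equals $\C\dt$ except in type $\mathfrak{psl}(m|m)^{(1)}$. Proper subsets of $\hat\Pi$ generate finite dimensional subalgebras.

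For the general linear algebras of \cite{MS}, the Chevalley generators produce a perfect central extension of $\bar\g$. Properness of a subalgebra in such an extension is decided in $\bar\g$. We only leave out $\mathfrak{gl}(1|1)$, whose Cartan matrix is zero.

We write $\equiv$ for congruence modulo $\C\dt$ and put $\pi^\vee=2\pi/(\pi,\pi)$. The linear functional $(\rho,\cdot)$ is defined by $2(\rho,\al)=(\al,\al)$ for $\al\in\hat\Pi$. We call $(\mu,\mu)$ the norm of $\mu$.

\subsection{Dynkin diagrams}
\label{Sec_bases}

If no simple root is isotropic, then all their norms can be taken positive. Otherwise $\hat\Pi$ is isomorphic to one of the bases below. In the first two series $(\zt_i,\zt_j)=s_i\dt_{ij}$, where $s_i=\pm1$ and both signs occur. The indices with a given sign form a {\em class}.

\medskip\noindent
{\bf Cyclic diagrams.} These describe non-twisted special linear algebras. Here $N\geqslant 3$, $\al_i=\zt_i-\zt_{i+1}$ for $1\leqslant i<N$, and $\al_0=\dt+\zt_N-\zt_1$.

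\medskip\noindent
{\bf Two-tailed diagrams.} These describe orthosymplectic algebras, twisted or not, and twisted special linear algebras. The shaft consists of $\al_i=\zt_i-\zt_{i+1}$, $1\leqslant i<n$. Each tail has one of three shapes, and we assign numbers $\si_l,\si_r$ to the tails:
$$
\begin{array}{c|cc|cc}
\text{shape}&\al_0&\si_l&\al_n&\si_r\\\hline
\mathfrak B&\dt'-\zt_1&0&\zt_n&0\\
\mathfrak C&2\dt'-2\zt_1&s_1&2\zt_n&s_n\\
\mathfrak D&2\dt'-\zt_1-\zt_2&-s_1&\zt_{n-1}+\zt_n&-s_n
\end{array}
$$
Here $\dt'$ is a positive multiple of $\dt$. If $n=2$, we may assume that one tail has shape $\mathfrak B$, since the other matrices are of type $\mathfrak{sl}(2|1)^{(1)}$ or are not affine.

\medskip\noindent
{\bf Type $D(2,1;a)^{(1)}$.} The diagram is a tetrahedron or a star. The tetrahedron has four isotropic nodes with sum $\dt$. The star has an isotropic centre $\nu_0$ and even leaves $\nu_1,\nu_2,\nu_3$ whose norms add up to zero. For the star, $\dt=2\nu_0+\nu_1+\nu_2+\nu_3$.

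\medskip\noindent
{\bf Type $F(4)^{(1)}$.} Let $\ve_1,\ve_2,\ve_3,\eta$ be orthogonal of norms $2,2,2,-6$, and put $[\pm\pm\pm]=\frac12(\eta\pm\ve_1\pm\ve_2\pm\ve_3)$. The bases are the rows
$$
\begin{array}{lllll}
\dt-\eta,&[---],&\ve_3,&\ve_2-\ve_3,&\ve_1-\ve_2;\\
\dt-[+++],&-[---],&[--+],&\ve_2-\ve_3,&\ve_1-\ve_2;\\
\dt-\ve_1-\ve_2,&\ve_3,&-[--+],&[-+-],&\ve_1-\ve_2;\\
\dt-\eta,&[+++]-\dt,&\dt-\ve_1-\ve_2,&\ve_2-\ve_3,&\ve_1-\ve_2.
\end{array}
$$

\noindent
{\bf Type $G(3)^{(1)}$.} Let $\ve_1,\ve_2,\ve_3$ have norm $2$ and sum zero, and let $\eta$ be orthogonal to them, of norm $-2$. The bases are the rows
$$
\begin{array}{llll}
\dt-2\eta,&\eta+\ve_3,&\ve_1,&\ve_2-\ve_1;\\
\dt-\eta+\ve_3,&-\eta-\ve_3,&\eta-\ve_2,&\ve_2-\ve_1;\\
\dt+\ve_3-\ve_2,&\ve_1,&\ve_2-\eta,&\eta-\ve_1;\\
\dt+\ve_3-\ve_2,&\ve_2-\ve_1,&\ve_1-\eta,&\eta;\\
\dt-2\eta,&\eta-\ve_3-\dt,&\dt+\ve_3-\ve_2,&\ve_2-\ve_1.
\end{array}
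$$

\subsection{Three exceptional chains}

We specify a chain of nodes $\mu_1,\mu_2,\ldots$ by its norms and its links $(\mu_i,\mu_{i+1})$, up to a common factor. Three chains play a special role:
$$
\begin{array}{c|c|c|c|l}
&\text{type}&\text{norms}&\text{links}&\text{realization}\\\hline
\mathrm F&F(4)&-6,0,2,4&3,-1,-2&\dt-\eta,\ [---],\ \ve_3,\ \ve_2-\ve_3\\
\mathrm G&G(3)&6,0,-2&-3,2&\ve_2-\ve_1,\ \ve_1-\eta,\ \eta\\
\hat{\mathrm G}&G(3)^{(1)}&-8,0,2,6&4,-1,-3&\dt-2\eta,\ \eta+\ve_3,\ \ve_1,\ \ve_2-\ve_1
\end{array}
$$
Put $\xi=\mu_1+2\mu_2+2\mu_3+\mu_4$, omitting $\mu_4$ for $\mathrm G$. Then $\xi$ is the real even root $\dt-\ve_1$, $-\ve_3$ or $\dt+\ve_3$, respectively, and $\xi-\mu_3$ is a root as well. The $\xi$-string through $\mu_3$ consists of real roots, so it spans an irreducible $\mathfrak{sl}(2)$-module. Hence
\begin{equation}
\label{xi}
[\hat\g_{-\xi},e_{\mu_3}]\neq0 .
\end{equation}

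\section{Spherical subalgebras and Satake diagrams}
\label{Sec_Satake}

\subsection{Spherical data}

Split $\hat\Pi$ into a set $\hat\Pi_\bullet$ of black nodes and a non-empty set $\hat\Pi_\circ$ of white nodes. Let $\lev$ be the subalgebra generated by the black $e_\al,f_\al$. The {\em degree} of a weight is the sum of its white coefficients. It defines a grading $\hat\g=\bigoplus_j\hat\g^j=\n_-\oplus\hat\g^0\oplus\n_+$ with $\hat\g^0=\lev+\hat\h$. The algebra $\n_\pm$ is generated by $\hat\g^{\pm1}=\bigoplus_{\al\in\hat\Pi_\circ}V^\pm_\al$. Here $V_\al^+\ni e_\al$ and $V^-_\al\ni f_\al$ are mutually dual finite dimensional irreducible $\lev$-modules.

Let $\tau$ be an involution of $\hat\Pi_\circ$, and let $\tilde\al$ be the highest weight of $V^+_{\tau(\al)}$. Define $\theta\in\End(Q)$ by $\theta(\al)=\al$ on black nodes and $\theta(\al)=-\tilde\al$ on white nodes.

\begin{definition}
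The pair $S=(\hat\Pi_\bullet,\tau)$ is a decorated diagram if $\theta$ is an involutive isometry preserving parity.
\end{definition}

\noindent
These are the properties of super-symmetric triples established in \cite[\S3.1]{MS}. In this form they make sense for every $\hat\g$.

Put $\kg_0=\lev+\{h_\la:\theta\la=\la\}$ and $\ag=\{h_\la:\theta\la=-\la\}$, so that $\hat\g^0=\kg_0\oplus\ag$. Following \cite{MS}, let $\kg$ be the subalgebra generated by $\kg_0$ and
$$
x_\al=e_\al+c_\al f_{\tilde\al}+u_\al,\qquad \al\in\hat\Pi_\circ .
$$
Here $f_{\tilde\al}$ spans $\hat\g_{-\tilde\al}$ and $c_\al\in\C^\times$. The Cartan summand $u_\al\in\hat\h$ centralizes $\lev$, and it is zero unless $\al$ is even and $\tilde\al=\al$. The subalgebra is {\em toric} if all $u_\al$ vanish. The diagram is {\em trivial} if $\kg=\hat\g$ for all $c_\al$ and $u_\al$.

The next lemma gives a graded version of the pseudo-involution of \cite{RV}.

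\begin{lemma}
There is an isometric automorphism $\theta$ of $\hat\g$ that is identical on $\lev$ and satisfies $\theta(h_\la)=h_{\theta\la}$ and $\theta(e_\al)=c_\al f_{\tilde\al}$ for $\al\in\hat\Pi_\circ$.
\end{lemma}
\begin{proof}
For white $\al$, define $\theta f_\al\in\hat\g_{\tilde\al}$ by $(\theta e_\al,\theta f_\al)=1$. The vector $\theta e_\al$ is lowest for $\lev$, and $\theta f_\al$ is highest. For distinct white $\al,\al'$, the weight of $[\theta e_\al,\theta f_{\al'}]$ has white coefficients of both signs, so this bracket is zero. Thus the images of the generators satisfy (\ref{Chev}). They generate $\hat\g$ because the $V^\pm_\al$ are irreducible.

We obtain an epimorphism onto $\hat\g$ from the algebra defined by (\ref{Chev}) and commutativity of $\hat\h$. Its kernel is a graded ideal meeting $\hat\h$ trivially. It is the largest such ideal, since $\hat\g$ has none. So the map descends to an automorphism. It is isometric because the form is determined by the values $(e_\al,f_\al)$.
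\end{proof}

Thus $\theta$ permutes the roots and reverses the degree, whence $\theta\dt=-\dt$. The toric $\kg$ is generated by $\kg_0$ and the elements $x+\theta x$, $x\in\hat\g^1$.

The automorphism $\theta^2$ acts on $V^+_\al$ by a scalar $\kappa_\al$, and $\kappa_\al\kappa_{\tau(\al)}=1$. If $\tau(\al)\neq\al$, we call $\tau(\al)$ the {\em partner} of $\al$. In that case $\kappa_\al$ is a fixed non-zero multiple of $c_\al/c_{\tau(\al)}$. If $\tau(\al)=\al$, then $\kappa_\al=\pm1$ is the symmetry sign of the non-degenerate $\lev$-invariant form $B(x,y)=(\theta x,y)$ on $V^+_\al$:
\begin{equation}
\label{sym}
B(y,x)=\kappa_\al(-1)^{|x||y|}B(x,y).
\end{equation}

The weights $\gm_\al=\al+\tilde\al=\gm_{\tau(\al)}$, one for each $\tau$-orbit, are even and form a basis of the $(-1)$-eigenspace of $\theta$. On $V^+_\al$ both $\theta$ and $\theta^{-1}$ lower weights by $\gm_\al$. Let $M$ be the set of non-empty sums of the $\gm_\al$, with repetitions allowed.

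A {\em sub-diagram} is a set of nodes that contains, along with a white node $\al$, the node $\tau(\al)$ and all black components linked to $\al$. The support of any $\bt\in M$ is a sub-diagram. Indeed, if a black node $\nu$ does not occur in $\gm_\al$, then $e_\nu$ and hence $h_\nu$ annihilate $V^+_\al+V^+_{\tau(\al)}$. So $\nu$ is orthogonal to all nodes occurring in $\gm_\al$.

\subsection{Selection rules and the main theorem}

Circles denote even nodes and squares denote odd nodes. The following sub-diagrams, all with $\tau=\id$, are called {\em forbidden}.
$$
\begin{array}{cll@{\qquad\quad}cll}
(1)&\square&\text{isotropic}&(5)&\bullet-\square-\blacksquare&\text{chain }\mathrm G\\
(2)&\bullet-\circ&\mathfrak{sl}(3)&(6)&\bullet-\square-\circ-\bullet&\text{chain }\mathrm F\\
(3)&\bullet-\square-\bullet&\mathfrak{sl}(2|2)&(7)&\bullet-\square-\square&\text{chain }\mathrm G\\
(4)&\bullet-\square-\bullet-\bullet&\text{chain }\mathrm F&(8)&\bullet-\square-\circ-\bullet&\text{chain }\hat{\mathrm G}
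\end{array}
$$
Partners $\al,\tau(\al)$ form a {\em bound pair} if the support of $\gm_\al$ is one of the following:
\begin{itemize}
\item[(P1)] the two nodes $\al,\tau(\al)$, not linked to each other;
\item[(P2)] the triangle of $\mathfrak{osp}(2|4)$, formed by isotropic $\al,\tau(\al)$ and an even black node.
\end{itemize}
In (3) and (P1) we also require that $\gm_\al$ is not radical. This makes a difference only in type $\mathfrak{psl}(2|2)^{(1)}$.

\begin{definition}
A Satake diagram is a decorated diagram without forbidden sub-diagrams.
\end{definition}

A bar over a subspace of $\hat\g$ denotes its image in $\bar\g$.

\begin{thm}
\label{main}
Let $S$ be a decorated diagram of $\hat\g$ and $\kg$ one of its toric subalgebras. The following are equivalent.
\begin{itemize}
\item[(a)] $\kg\neq\hat\g$.
\item[(b)] $S$ is a Satake diagram, and $\kappa_\al=1$ for every bound pair.
\item[(c)] $\bar\g=\bar\kg\oplus\bar\ag\oplus\n_-$.
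\item[(d)] After a rescaling of $z$, there is a rational function $\Kc$ with values in $\Aut(\g)$ such that
$$
\bar\kg=\{y\in\bar\g:\ \Kc(z)y(z)=y(z^{-1})\}.
$$
\end{itemize}
If (b) fails, then $\kg=\hat\g$ for every choice of Cartan summands as well. In particular, $S$ is non-trivial if and only if it is a Satake diagram.
\end{thm}

\noindent
For (P1) with $f_{\tilde\al}=f_{\tau(\al)}$, the condition reads $c_{\tau(\al)}=(-1)^{|\al|}c_\al$.

\subsection{Proof of the selection rules}

In this subsection the Cartan summands are arbitrary.

\begin{lemma}
\label{spread}
If $h_\bt\in\kg$ for a non-radical $\bt\in M$, then $\kg=\hat\g$.
\end{lemma}
\begin{proof}
Let $T$ be the set of white $\al$ such that $V^-_\al$ and $V^-_{\tau(\al)}$ lie in $\kg$. For $\al\in T$ we also have $V^+_\al\subset\kg$. This is clear if $u_\al=0$. Otherwise the bracket $[e_\al+u_\al,f_\al]$ shows that $h_\al\in\kg$, and $\ad h_\al$ separates $e_\al$ from $u_\al$.

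There is a white $\al$ with $(\bt,\al)=(\bt,\tilde\al)=(\bt,\tau(\al))\neq0$. Decomposing $x_\al$ and $x_{\tau(\al)}$ into eigenvectors of $\ad h_\bt$ gives $\al\in T$.

Suppose that $T\neq\hat\Pi_\circ$. Then some $\al\in T$ and some white $\al'\notin T$ are linked directly or through black nodes. Hence $[V^+_\al,V^+_{\al'}]\neq0$, and its $\theta$-image $Y=[V^-_{\tau(\al)},V^-_{\tau(\al')}]$ is non-zero. For $x\in V^+_{\al'}$, the algebra $\kg$ contains $x+\theta x$ up to a Cartan summand, and $x$ commutes with $V^-_{\tau(\al)}\subset\kg$. Therefore $Y\subset\kg$.

The space $Y$ is dual to $[V^+_{\tau(\al)},V^+_{\tau(\al')}]$. So $[V^+_{\tau(\al)},Y]$ is a non-zero submodule of $V^-_{\tau(\al')}$, and $V^-_{\tau(\al')}\subset\kg$. The same argument for $\tau(\al),\tau(\al')$ gives $V^-_{\al'}\subset\kg$, contrary to $\al'\notin T$.
\end{proof}

\begin{lemma}
\label{test}
Let $W\subset\n_+$ be a sum of root spaces such that $x+\theta x\in\kg$ for $x\in W$ and the even part of $[W,\theta W]$ lies in $\hat\g^0$. Let $\bt\in M$ be non-radical. If $\kg\neq\hat\g$, then there is $v\in\hat\g_{-\bt}$ such that
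\begin{equation}
\label{v}
(\theta x-\theta^{-1}x,y)=(v,[x,y])
\end{equation}
for all root vectors $x,y\in W$ whose weights add up to $\bt$.
\end{lemma}
\begin{proof}
If there is no such $v$, then there are $a_i,b_i\in W$ of weights $\la_i$, $\bt-\la_i$ with $\sum[a_i,b_i]=0$ and $s=\sum(\theta a_i-\theta^{-1}a_i,b_i)\neq0$. The algebra $\kg$ contains
$$
\sum[a_i+\theta a_i,b_i+\theta b_i]=\sum\bigl([a_i,\theta b_i]+[\theta a_i,b_i]\bigr).
$$
This element is even, so it lies in $\hat\g^0$. Modulo $\lev$ it equals $\sum\bigl((a_i,\theta b_i)h_{\la_i}+(\theta a_i,b_i)h_{\theta\la_i}\bigr)$. Only terms with $\la_i-\theta\la_i=\bt$ contribute, so the sum is $-\frac s2h_\bt$ modulo $\kg_0$. Now apply Lemma \ref{spread}.
\end{proof}

\begin{propn}
\label{necessity}
If condition (b) fails, then $\kg=\hat\g$.
\end{propn}
\begin{proof}
Assume that $\kg\neq\hat\g$. No node of a forbidden diagram or of a bound pair carries a Cartan summand.

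Let $\al$ be the white node of one of the diagrams (1)--(5). Then $\kappa_\al=-1$ by (\ref{sym}). Indeed, in (1), (3) and (4) the module $V^+_\al$ is odd and $B$ is symmetric: the module is $\C$ or one of the products $\C^2\tp\C^2$, $\C^2\tp\C^4$ of two symplectic modules. In (2) and (5) its even part is the $\mathfrak{sl}(2)$-module $\C^2$, on which $B$ is skew.

Now let $\al$ be such a node, or a member of a bound pair with $\kappa_\al\neq1$. Apply Lemma \ref{test} to $W=V^+_\al+V^+_{\tau(\al)}$ and $\bt=\gm_\al$. The left side of (\ref{v}) is a non-zero $\lev$-invariant form on $W$ concentrated in weight $\bt$. So $v\neq0$, and $v$ commutes with $\lev$. But $\gm_\al$ is not a root for (1), (2), (3) and (P1). For (P2), the space $\hat\g_{-\gm_\al}$ lies in a three-dimensional irreducible module over the black $\mathfrak{sl}(2)$. For (4) and (5), we have $\gm_\al=\xi$ and $e_{\mu_3}\in\lev$, which contradicts (\ref{xi}).

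In (6)--(8), formula (\ref{sym}) gives $\kappa_{\mu_2}=1$ and $\kappa_{\mu_3}=-1$. Let $W$ be the sum of the root spaces of the sub-diagram with coefficient $1$ at $\mu_3$. It is generated from $V^+_{\mu_3}$ by $\ad V^+_{\mu_2}$. For $x\in V^+_{\mu_2}$, the element $x+\theta x\in\kg$ is fixed by $\theta$ and preserves $W$. Induction on the degree shows that $w+\theta w\in\kg$ for all $w\in W$. The weights of $[W,\theta W]$ do not involve $\mu_3$, and those involving $\mu_2$ are odd. So Lemma \ref{test} applies with $\bt=\gm_{\mu_2}+\gm_{\mu_3}=\xi$.

On $W$ the left side of (\ref{v}) is $2(\theta x,y)$. For $x$ of weight $\la$, this functional of $y\in\hat\g_{\xi-\la}$ is non-zero exactly when $\la-\theta\la=\xi$. Taking $\la=\mu_2+\mu_3$ gives $v\neq0$. Taking $\la=\mu_3$ gives $[v,e_{\mu_3}]=0$. This contradicts (\ref{xi}).
\end{proof}

\section{Weights of defining relations}
\label{Sec_weights}

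A {\em cocycle of weight $\bt$} is a super skew-symmetric form $\om$ on $\hat\g_+$ that pairs $\hat\g_\mu$ only with $\hat\g_{\bt-\mu}$ and satisfies
\begin{equation}
\label{cocycle}
\om([x,y],w)=\om(x,[y,w])-(-1)^{|x||y|}\om(y,[x,w]).
\end{equation}
It is determined by the functionals $\om(e_\al,\cdot)$, $\al\in\hat\Pi$. The coboundaries are the forms $([v,x],y)$ with $v\in\hat\g_{-\bt}$. We call $\bt$ a {\em relation weight} if some cocycle of weight $\bt$ is not a coboundary. By the Hopf formula, these are the weights of a minimal set of defining relations of $\hat\g_+$.

\begin{lemma}
\label{GK}
Let $\bt$ be a relation weight.
\begin{itemize}
\item[i)] It is a sum of two roots, and $C(\bt):=(\bt,\bt)-2(\rho,\bt)=0$.
\item[ii)] Let $\pi$ be a positive even root. If the coefficients of $\bt$ outside the support of $\pi$ add up to at least $2$, then $(\bt,\pi^\vee)\leqslant0$.
\end{itemize}
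\end{lemma}
\begin{proof}
i) The first claim is clear. The second is \cite[Proposition 9.11]{Kac}, whose proof applies to superalgebras. Namely, the abelianized ideal of relations embeds in the sum of the Verma modules with lowest weights $\al\in\hat\Pi$, where the Casimir operator vanishes. On the $\hat\g_+$-coinvariants of weight $\bt$ that operator acts as $C(\bt)$.

ii) Let $J$ be the support of $\pi$. Write $\hat\g_+=\n_J\ltimes\ug$, where $\n_J$ is generated by the $e_\al$, $\al\in J$. Grade by the sum of the coefficients outside $J$. Then $\ug$ is generated in degree one and has finite dimensional components. So $H^0(\ug)$ and $H^1(\ug)$ do not contribute to the weight $\bt$ in the Hochschild--Serre spectral sequence. A non-zero class therefore restricts to a non-zero $\n_J$-invariant of $H^2(\ug)$. This is a highest vector of weight $-\bt$ in a finite dimensional module over the $\mathfrak{sl}(2)$-subalgebra of $\pi$.
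\end{proof}

\begin{propn}
\label{key}
Let $S$ be a Satake diagram and $\bt\in M$ a non-radical relation weight. Then $\bt=\gm_\al$ for a bound pair.
\end{propn}

The proof occupies Sections \ref{Sec_fin}--\ref{Sec_exc}. It repeatedly uses the following consequences of $\bt\in M$.
\begin{itemize}
\item[(R)] Black nodes are orthogonal to $\bt$. A white node with an odd coefficient in $\bt$ has a partner. Partners have equal coefficients and equal products with $\bt$.
\end{itemize}

\subsection{Finite dimensional support}
\label{Sec_fin}

Suppose that the support of $\bt$ is a proper subset of $\hat\Pi$. By the main theorem of \cite[\S3.2]{Z}, the positive part of a finite dimensional basic Lie superalgebra, in any polarization, is presented by the standard and higher order Serre elements. Their weights are as follows.
\begin{itemize}
\item[(A)] $2\mu_1$ with $\mu_1$ isotropic.
\item[(B)] $(1-a)\mu_1+\mu_2$, where either $a=0=(\mu_1,\mu_2)$ or $a=(\mu_2,\mu_1^\vee)<0$.
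\item[(C)] $\mu_1+2\mu_2+\mu_3$ for a chain with $\mu_2$ isotropic and $(\mu_2,\mu_1+\mu_3)=0$.
\item[(D)] $\mu_1+\mu_2+\mu_3$ for a triangle with at least two isotropic nodes, whose links add up to zero.
\item[(E)] The weights supported on the following six chains.
\end{itemize}
$$
\begin{array}{c|c|c|c}
\text{norms}&\text{links}&\text{coefficients of }\bt&\text{products }(\bt,\mu_i)\\\hline
0,0,-4&-1,2&2,3,1&-3,0,2\\
(2\text{ or }0),2,0,-4&-1,-1,2&1,2,3,1&(0\text{ or }{-2}),0,0,2\\
-6,0,4,4&3,-2,-2&2,5,3,1&3,0,0,-2\\
0,0,6&1,-3&3,4,1&4,0,-6\\
-6,0,2,4&3,-1,-2&1,2,2,1&0,1,0,0\\
6,0,-2&-3,2&1,2,2&0,1,0
\end{array}
$$
We apply (R) to each case, keeping in mind that the support is a sub-diagram.

Case (A) gives diagram (1).

In case (B) with $a=0$, the nodes are partners of shape (P1). If $a<0$, then $\mu_2$ cannot have a partner, so it is black. The equality $(\bt,\mu_2)=0$ shows that $\mu_2$ is non-isotropic and $(\mu_1,\mu_2^\vee)=-2/(1-a)$. This is an integer, so $a=-1$ and we get diagram (2).

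In case (C), black ends give diagram (3). Otherwise the ends are partners. If $\mu_2$ is white, then $\theta=-\tau$ on the chain. This forces $(\mu_1,\mu_2)=(\mu_3,\mu_2)$, which is false. If $\mu_2$ is black, then $\tilde\mu_1=2\mu_2+\mu_3$, which is not a root.

In case (D), there are two partners and a black node $\nu$. From $(\bt,\nu)=0$ we see that $(\nu,\nu)$ equals the link between the partners. Their products with $\nu^\vee$ are then negative integers with sum $-2$. This is (P2).

In the first four rows of (E), the last node is white and has coefficient $1$. No other node has the same product with $\bt$, contrary to (R). The last two rows are the chains $\mathrm F$ and $\mathrm G$, where $\mu_2$ is white and fixed by $\tau$. The nodes with coefficient $1$ are black. Otherwise we would be in $\mathrm F$ with $\theta\mu_4=-\mu_1$, and these roots have different norms. The two colours of $\mu_3$ give diagrams (4)--(7).

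\subsection{Full support: classical series}

From now on $\bt$ has full support, and we seek a contradiction. Since $\bt\notin\C\dt$, there are at least two white $\tau$-orbits. The coefficients of $\bt$ on each of them add up to at least $2$. By Lemma \ref{GK},
\begin{equation}
\label{anti}
(\bt,\pi^\vee)\leqslant0
\end{equation}
in each of the following situations.
\begin{itemize}
\item[(I)] $\pi$ is a non-isotropic simple root. (If it is odd, apply the lemma to $2\pi$.)
\item[(II)] $\pi$ is a positive even root whose support misses two nodes, or misses a node with coefficient at least $2$ in $\bt$.
\item[(III)] $\pi$ is a positive even root with $\theta\pi\equiv-\pi$, and its support misses a node that is not orthogonal to $\pi$.
\end{itemize}
To see (III), note that $\pi+\theta\pi\in\C\dt$ is fixed by $\theta$, so it is zero. Hence the missed node is white, and $\pi$ misses its whole $\tau$-orbit.

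If there are no isotropic nodes, then (I) and $(\bt,\dt)=0$ show that $\bt$ is radical. It remains to go through the bases of Section \ref{Sec_bases}.

\subsubsection{Cyclic diagrams}

Write $\bt\equiv\sum k_i\zt_i$. Then $\sum k_i=0$ and $\sum|k_i|\leqslant4$.

Suppose that $k$ is not constant on some class. Choose cyclically consecutive members $a,b$ of this class with $k_a>k_b$, and let $\pi\equiv\zt_a-\zt_b$ be the sum of the nodes on the arc from $a$ to $b$. By (II), $\pi$ misses only one node $\al=\dt-\pi$, and $\al$ has coefficient $1$. So the class is $\{a,b\}$. Since $(\bt,\al)\neq0$, the node $\al$ is white and has a partner. The root $\tilde\al$ has the norm of $\al$, so $\tilde\al\equiv\pm\al$, and it does not involve $\al$. Hence $\tilde\al=\dt-\al$ and $\gm_\al=\dt$. This leaves only one white orbit, a contradiction.

Thus $k$ is constant on both classes. As $\bt$ is not radical, the classes have different sizes, and $\sum|k_i|\leqslant 4$ forces the sizes $2$ and $1$. Give the larger class the sign $+$. Then $(\bt,\bt)=-2$ and no node has negative norm, so $C(\bt)<0$.

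\subsubsection{Two-tailed diagrams}

Write $\bt=q_0\dt'+\sum k_i\zt_i$ and put $q_i=q_0+k_1+\dots+k_i$. All $q_i$ are positive. The coefficient of $\al_0$ is $q_0$ or $q_0/2$. Evaluating the linear part on simple roots shows that
\begin{equation}
\label{Cas}
C(\bt)=\sum_{i=1}^ns_i(k_i^2-q_{i-1}-q_i)-\si_lq_0-\si_rq_n .
\end{equation}
The mirror substitution $\zt_i\mapsto\dt'-\zt_{n+1-i}$ interchanges the tails and replaces $k_i$ with $-k_{n+1-i}$.

Call the class of sign $s$ {\em open} on the right if $\si_r=-s$, and on the left if $\si_l=-s$. If the class of $a$ is not open on the right, then $\zt_a$ or $2\zt_a$ is an even root supported on $\al_a,\dots,\al_n$. For $a<b$ in one class, $\zt_a\pm\zt_b$ are always even roots with support among those nodes.

Modulo $\dt$, the map $\theta$ acts on each class by a signed permutation. Indeed, the span of at least one class is the span of the non-isotropic roots of the corresponding sign. So $\theta$ preserves the spans of both classes, and the $\pm\zt_i$ are the projections of the real isotropic roots to these spans. Since $\bt\in(1-\theta)Q$, the number $k_a$ is even if $\theta\zt_a\equiv-\zt_a$, and it is zero if $\theta\zt_a\equiv\zt_a$.

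\begin{lemma}
Let $P$ be a class on which $k\neq0$. Up to the mirror substitution, one of the following holds.
\begin{itemize}
\item[(T1)] $P=\{b\}$ is open on the right, $k_b>0$, and $\theta\zt_b\equiv-\zt_b$.
\item[(T2)] $P=\{a<b\}$ is open on both sides, and $k_b=-k_a>0$.
\item[(T3)] $P=\{1<b\}$ is open on the right, $b<n$, $q_0\leqslant2$, $k_1=0$, $k_b\geqslant2$, and $\theta\zt_b\equiv-\zt_b$.
\end{itemize}
\end{lemma}
\begin{proof}
By (II) for the roots $\zt_a-\zt_b$, the function $k$ is non-decreasing on $P$. Suppose that $|P|\geqslant3$. By (II) for $\zt_a+\zt_b$ and its mirror image, the last two values of $k$ on $P$ have non-positive sum, and the first two have non-negative sum. Then $k=0$ on $P$. Hence $|P|\leqslant2$.

If $P=\{b\}$, then $\theta\zt_b\equiv-\zt_b$, and we may assume $k_b>0$. By (III), with the missed node $\al_{b-1}$, the class is open on the right.

If $P=\{a<b\}$, we may assume $k_a+k_b\geqslant0$. Then $k_b>0$, and $P$ is open on the right by (II). If $k_a+k_b=0$, the mirror argument gives (T2). Otherwise $\pi=\zt_a+\zt_b$ violates (\ref{anti}). By (II), we have $a=1$, $b<n$, and the coefficient of $\al_0$ is $1$. By (III), $\theta\pi\not\equiv-\pi$. Since $\theta\bt=-\bt$, this gives $k_1\neq k_b$, hence $|k_1|<k_b$. So $\theta$ cannot interchange the two indices. Therefore $\theta\zt_b\equiv-\zt_b$ and $\theta\zt_1\equiv\zt_1$, which gives (T3).
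\end{proof}

Suppose that $k$ vanishes outside $P$, and give $P$ the sign $+$. Then $\si_r=-1$, and each index $i\notin P$ contributes $2q_i>0$ to (\ref{Cas}). Keep only one of these contributions, namely that of $i=n$ in case (T3). With $k=k_b$ and $q=q_0$ we get
$$
\begin{array}{ll}
\text{(T1)}&C(\bt)\geqslant(k^2-2q-k)+2q-q+(q+k)=k^2,\\[2pt]
\text{(T2)}&C(\bt)\geqslant2(k^2-2q+k)+2(q-k)+q+q=2k^2,\\[2pt]
\text{(T3)}&C(\bt)\geqslant(k^2-4q-k)+2(q+k)-q+(q+k)=k^2+2k-2q .
\end{array}
$$
All three bounds are positive, a contradiction.

Suppose that $k\neq0$ on both classes. No side is open for both, so one class is open only on the right and the other only on the left. They are of type (T1) or (T3), the second in mirror form. They are not both of type (T1), since for $n=2$ one tail has shape $\mathfrak B$. Up to the mirror substitution, either $n=3$ and the classes are $\{1,2\}$, $\{3\}$, or $n=4$ and they are $\{1,b\}$, $\{b',4\}$ with $\{b,b'\}=\{2,3\}$. In both cases $\al_2=\zt_2-\zt_3$ is isotropic and $\theta\al_2\equiv-\al_2$. As in (III), $\theta\al_2=-\al_2$. This is the forbidden diagram (1).

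\subsection{Full support: exceptional types}
\label{Sec_exc}

\subsubsection{Type $D(2,1;a)^{(1)}$}

In the tetrahedron, (II) applies to the sum of any two nodes. Complementary sums add up to $\dt$, so $\bt$ is orthogonal to all of them and is radical.

In the star, write $\bt=j\dt-\sum_{i=1}^3m_i\nu_i$. By (I), all $m_i\geqslant0$. Suppose that $m_i>0$. By (II) for $\dt-\nu_i$, the coefficient $j-m_i$ of $\nu_i$ equals $1$. By (R), $\nu_i$ has a partner, which is another leaf since $\nu_0$ has coefficient $2j>2$. So exactly two of the $m_i$ are positive. They have a common value $m$, and the two leaves have the same norm. As $(\rho,\dt)=0$, we get $C(\bt)=2(m^2+m)(\nu_i,\nu_i)\neq0$.

\subsubsection{Types $F(4)^{(1)}$ and $G(3)^{(1)}$}

The even roots of positive norm form a system $B_3^{(1)}$ or $G_2^{(1)}$, with simple roots
$$
\dt-\ve_1-\ve_2,\ \ \ve_1-\ve_2,\ \ \ve_2-\ve_3,\ \ \ve_3\qquad\text{or}\qquad \dt+\ve_3-\ve_2,\ \ \ve_2-\ve_1,\ \ \ve_1 .
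$$
Suppose first that they all satisfy (\ref{anti}). A positive combination of them equals $\dt$, so $\bt$ is orthogonal to all $\ve_i$. Thus $\bt$ is congruent to a non-zero multiple of $\eta$, and $(\bt,\bt)<0$. If no node has negative norm, then $C(\bt)<0$. If a node $\nu$ has negative norm, then $\bt=j\dt-m\nu$ with $m>0$ by (I), and $j>0$. Since $(\rho,\dt)>0$, again
$$
C(\bt)=(m^2+m)(\nu,\nu)-2j(\rho,\dt)<0 .
$$

In the bases of Section \ref{Sec_bases}, each displayed root misses at least two nodes, with two exceptions. In the first basis of $G(3)^{(1)}$ the root $\dt+\ve_3-\ve_2$ misses only $\ve_2-\ve_1$, and so does the root $\ve_1$ in the last basis. Both bases are chains $\mu_1,\dots,\mu_4$ in the order listed. By (II), we are left with $\bt=\sum n_i\mu_i$ and $n_4=1$.

By (I), $n_2\geqslant2n_1$ and $(\bt,\mu_4)=6-3n_3\leqslant0$. If the last inequality were strict, $\mu_4$ would have a partner with coefficient $1$. The only candidate is $\mu_1$, but $(\bt,\mu_1)\geqslant0$. Hence $n_3=2$.

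In the first basis,
$$
C(\bt)=-8n_1(n_1-1)+4n_2(2n_1-1)-8\geqslant8(n_1^2-1).
$$
So the coefficients are $1,2,2,1$, and the products are $0,2,-1,0$. As for the chain $\mathrm F$ above, (R) gives diagram (8).

In the last basis,
$$
C(\bt)=-8n_1(n_1-1)+4n_2(2n_1-3).
$$
This is negative for $n_1=1$ and at least $8n_1(n_1-2)$ otherwise. So the coefficients are $2,4,2,1$, and the products are $0,2,-3,0$. By (R), $\mu_4$ is black, while $\mu_2$ and $\mu_3$ are white and fixed by $\tau$. Then $\mu_3,\mu_4$ form diagram (2).

This completes the proof of Proposition \ref{key}.

\subsection{Radical weights}

Call an even derivation $\partial$ of $\bar\g$ {\em admissible} if it commutes with multiplication by $z^t$ and satisfies $(\partial x,y)+(x,\partial y)=0$. Even inner derivations are admissible.

\begin{propn}
\label{radical}
Let $\bt\in M$ be radical. Every cocycle of weight $\bt$ has the form $\om(x,y)=(\partial x,y)$ for an admissible derivation $\partial$ of weight $-\bt$.
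\end{propn}
\begin{proof}
We may assume that $\bt$ is a relation weight, and we may subtract from $\om$ cocycles of the required form.

{\em Case 1: $\bt=j\dt$ with $t\mid j$.} For $\al\in\hat\Pi$ the space $\hat\g_{\bt-\al}$ is one-dimensional. So $\om(e_\al,\cdot)=d(\al)(z^{-j}e_\al,\cdot)$ for a linear function $d$ on $Q$. Define a derivation by $\partial x=d(\mu)z^{-j}x$ for $x\in\bar\g_\mu$. The form $(\partial x,y)$ satisfies (\ref{cocycle}), hence it equals $\om$. Skew-symmetry of $\om$ gives $d(\bt)=0$, so $\partial$ is admissible.

{\em Case 2: $\bt\notin\Z\dt$.} Such a radical weight is a sum of two roots only in type $\mathfrak{psl}(2|2)^{(1)}$. There $\bt-\al$ is a root for at most two nodes $\al$, both odd. The outer derivations of $\mathfrak{psl}(2|2)$ form an $\mathfrak{sl}(2)$ that preserves the form. Each of its root vectors maps one half of the odd part isomorphically onto the other half. Multiplying a root vector by a power of $z$, we get an admissible derivation of weight $-\bt$ that is non-zero on these $e_\al$. So we can arrange $\om(e_\al,\cdot)=0$ for one of them.

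If there is a second such node $\al'$, then $[e_\al,e_{\al'}]=0$ and $\bt=\al+\al'+j\dt$. The space $\hat\g_{\bt-\al'}$ is $\C e_\al$ for $j=0$ and $[e_\al,\hat\g_{j\dt}]$ for $j>0$. Skew-symmetry or (\ref{cocycle}) gives $\om(e_{\al'},\cdot)=0$, so $\om=0$.

{\em Case 3: $\bt=j\dt$ with $t\nmid j$.} Lemma \ref{GK} gives $(\rho,\dt)=0$. So the diagram is two-tailed, and $2\sum s_i+\si_l+\si_r=0$ by (\ref{Cas}). This leaves three families. Let $U$ be the span of the vectors $v_1,\dots,v_n$ of weights $\zt_1,\dots,\zt_n$ in the natural module.

{\em (i) Special linear type with $t=4$.} Both tails have shape $\mathfrak B$, and the natural module is $U\oplus U^*\oplus\C^{1|1}$. Here $\dt$ is odd, so $j$ equals $2$ modulo $4$. Let $H$ be a diagonal matrix with equal entries on dual basis vectors of $U$ and $U^*$. Then $\ad(Hz^{-j})$ is admissible. Its values on $e_{\al_0},\dots,e_{\al_n}$ are root vectors multiplied by the $n+1$ consecutive differences of the $n+2$ free entries of $H$. So all functionals $\om(e_\al,\cdot)$ can be matched.

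{\em (ii) Special linear type with $t=2$.} The tails have shape $\mathfrak C$ or $\mathfrak D$, the natural module is $U\oplus U^*$, and $n\geqslant4$. With the derivations $\ad(Hz^{-j})$ as in (i), we arrange $\om(e_\al,\cdot)=0$ on the shaft. For a tail root $\al$ of shape $\mathfrak C$, the weight $\bt-\al$ is not a root.

Consider a tail of shape $\mathfrak D$, say the right one. The $\mathfrak{gl}(U)$-module generated by $e_{\al_n}$ is one of the two super squares $\Lambda^2U$, $S^2U$. The formula $(\phi x,y)=\om(x,y)$ defines a weight-preserving map $\phi$ from it to the other square. By (\ref{cocycle}), $\phi$ commutes with the matrix units $E_{ab}$, $a<b$. The operators $E_{n-2,n}$ and $E_{n-1,n}E_{n-2,n-1}$ send $v_{n-1}\tp v_n$ to $\pm v_{n-1}\tp v_{n-2}$ and $\pm v_{n-2}\tp v_{n-1}$. So their sum or difference annihilates the image of $v_{n-1}\tp v_n$ in the first square but not in the second. Therefore $\phi(e_{\al_n})=0$, and $\om=0$.

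{\em (iii) Orthosymplectic type with $t=2$.} Both tails have shape $\mathfrak B$, and $\dt'=\dt$. The weight $\bt-\al$ is a root only for $\al=\al_0,\al_n$. Since $[\hat\g_{-\bt},e_{\al_n}]\neq0$, we can arrange $\om(e_\al,\cdot)=0$ for all $\al\neq\al_0$. Then $\om(E_a,\cdot)=0$ for the root vectors $E_a\in\hat\g_{\zt_a}$. If $j=1$, then $\hat\g_{\bt-\al_0}=\C E_1$ and we are done.

If $j\geqslant3$, choose $F_a\in\hat\g_{\dt-\zt_a}$ with $[F_1,E_1]=[F_2,E_2]\neq0$. For $h\in\hat\h$ and $a=1,2$, identity (\ref{cocycle}) gives
$$
\om([F_a,E_a],hz^{j-1})=-\zt_a(h)\,\om(F_a,E_az^{j-1}).
$$
The left side does not depend on $a$, and $\zt_1,\zt_2$ are linearly independent. Hence $\om(F_1,E_1z^{j-1})=0$, that is, $\om(e_{\al_0},\cdot)=0$.
\end{proof}

\section{Classical K-matrices}
\label{Sec_K}

In this section $\kg$ is toric and satisfies condition (b).

\subsection{The formal intertwiner}

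Complete $\bar\g$ by allowing infinite sums in negative degrees. The bracket and the form extend to the completion.

\begin{propn}
\label{Upsilon}
There is a convergent product $\Upsilon$ of exponentials of admissible derivations of negative degree such that $\Upsilon y=\theta^{-1}y$ for all $y\in\bar\kg$.
\end{propn}
\begin{proof}
Let $\mathcal F$ be the semidirect product of $\bar\kg_0$ with the free Lie superalgebra on the $\bar\kg_0$-module $\hat\g^1$. Define homomorphisms $p,p_+,p_-\colon\mathcal F\to\bar\g$, identical on $\bar\kg_0$, by
$$
p(x)=x,\qquad p_\pm(x)=x+\theta^{\pm1}x,\qquad x\in\hat\g^1 .
$$
Then $p_+(\mathcal F)=\bar\kg$ and $p_-=\theta^{-1}p_+$. So we have to solve $\Upsilon p_+=p_-$. Each of $p_\pm$ is the sum of $p$ and of components lowering the weight by elements of $M$.

We proceed by induction on $m$, starting from $\Upsilon=\id$ and $m=2$. Let $\Upsilon$ be a finite product of exponentials of admissible derivations that have weights in $-M$ and annihilate $\bar\kg_0$. Write $\Upsilon p_+-p_-=\sum_{\bt\in M}D_\bt$, where $D_\bt$ lowers weights by $\bt$. Assume that $D_\bt=0$ in degrees below $m$. Fix $\bt$ of degree $m$ and put $D=D_\bt$. Since $\Upsilon p_+$ and $p_-$ are homomorphisms,
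$$
D[u,w]=[Du,pw]+[pu,Dw],\qquad D(\bar\kg_0)=0 .
$$
Both $\Upsilon$ and $\theta$ are isometries. Hence $\Upsilon p_+$ and $p_-$ induce the same bilinear form on $\mathcal F$. Comparing these forms in weight $\bt$ gives
$$
(Du,pw)+(pu,Dw)=0 .
$$
Thus $(Du,pw)$ depends only on $pu$ and $pw$. The image of $p$ contains $\hat\g_+$, and $\om(pu,pw)=(Du,pw)$ is a cocycle of weight $\bt$.

We claim that $\om(x,y)=(\partial_\bt x,y)$ for an admissible derivation $\partial_\bt$ of weight $-\bt$. If $\bt$ is not a relation weight, an inner derivation will do. If $\bt$ is radical, use Proposition \ref{radical}. Otherwise $\bt=\gm_\al$ for a bound pair, by Proposition \ref{key}. Then $m=2$ and $\Upsilon=\id$. The map $D$ equals $\theta-\theta^{-1}$ on $V^+_\al+V^+_{\tau(\al)}$ and vanishes on the other generators. So $D=0$ by (b), and the claim follows.

On $\hat\g^1$ the maps $\partial_\bt$ and $D$ take values in $\n_-$, so they coincide there. Consequently $\partial_\bt y$ commutes with $\hat\g^1$ for every $y\in\bar\kg_0$. It is then orthogonal to $\hat\g^m=[\hat\g^1,\hat\g^{m-1}]$, and hence zero. Multiplying $\Upsilon$ on the left by $\exp(-\partial_\bt)$ for all $\bt$ of degree $m$ removes the components of that degree. The product converges because the degrees of the derivations tend to $-\infty$.
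\end{proof}

\subsection{Proof of Theorem \ref{main}}

Proposition \ref{necessity} proves (a)$\Rightarrow$(b) and the assertion on Cartan summands. Clearly (c) implies (a). So does (d), since a non-zero $y$ and $z^ty$ cannot both satisfy the equation in (d). The conditions $\kappa_\al=1$ involve disjoint pairs of parameters, so they can always be met. It remains to deduce (c) and (d) from (b).

Put $\kg'=\{y\in\bar\g:\Upsilon y=\theta^{-1}y\}$. By Proposition \ref{Upsilon}, $\bar\kg\subset\kg'$. Every homogeneous element of $\n_+$ is the top degree term of an element of $\bar\kg$, so $\bar\g=\bar\kg+\bar\ag+\n_-$. Let $y\in\kg'\cap(\bar\ag+\n_-)$. Then $\Upsilon y$ has no terms of positive degree, hence neither has $\theta^{-1}y$. This forces $y\in\bar\ag$, and comparison in degree zero gives $y=-y$. Therefore (c) holds and $\bar\kg=\kg'$.

The operator $z^t\theta z^t\theta^{-1}$ preserves weights and commutes with the adjoint action. It is a scalar because $\bar\g$ is graded simple. Rescale $z$ to make this scalar equal to $1$. Then $\theta$ extends to an automorphism of
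$$
\g[z^{\pm1}]=\bar\g\tp_{\C[z^{\pm t}]}\C[z^{\pm1}]
$$
with $\theta z=z^{-1}\theta$. Let $\iota$ be the substitution $z\mapsto z^{-1}$. The automorphism $\iota\theta$ is $\C[z^{\pm1}]$-linear. Both it and $\Upsilon$ extend to $\C((z^{-1}))$-linear automorphisms of $\g((z^{-1}))$. Put $\Kc=(\iota\theta)\Upsilon$. The equation defining $\kg'$ becomes
\begin{equation}
\label{K}
\Kc(z)y(z)=y(z^{-1}).
\end{equation}

The free $\C[z^{\pm t}]$-module $\bar\g$ has a homogeneous basis in $\n_+$. Choose elements of $\bar\kg$ with these top terms. They are linearly independent over $\C[z^{\pm t}]$, so they form a basis of $\g\tp\C(z)$. Equation (\ref{K}) for this basis shows that $\Kc$ is rational. This proves (d). It also shows that $\Kc$ is unique and that $\Kc(z^{-1})\Kc(z)=\id$. \hfill$\square$

\begin{remark}
The equivalence of (a), (b) and (c) holds, with the same proof, for finite dimensional basic Lie superalgebras, where $\mathfrak{psl}(m|m)$, $m\geqslant2$, is replaced with $\mathfrak{sl}(m|m)$. All relation weights are then covered by Section \ref{Sec_fin}. A radical one occurs only for $\mathfrak{sl}(2|2)$, where Case 2 of Proposition \ref{radical} applies. This extends the classification of \cite{AMS2} to $D(2,1;a)$, $F(4)$ and $G(3)$.
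\end{remark}

\subsection{Reflection equation}

By the above, $\si=\iota\Kc$ is an involution of $\g\tp\C(z)$, and $\bar\kg$ is the set of its fixed points in $\bar\g$. Let $\Omega_j\in\bar\g^{-j}\tp\bar\g^{j}$ be the canonical element of the form, and put
$$
r(z,w)=\tfrac12\Omega_0+\sum_{j>0}\Omega_j ,
$$
where $z$ and $w$ are the loop parameters of the two factors. This is a finite sum of geometric series in $(w/z)^t$, so it is rational. It differs from the standard trigonometric r-matrix by an element of $\bar\lev\tp\bar\lev$, which does not affect the equation below. The link between this equation and coideal subalgebras is due to Schrader \cite{Sch}.

\begin{propn}
\label{CRE}
The involution $\si$ solves the classical Reflection equation
$$
r+(\si\tp\si)r=(\si\tp1+1\tp\si)r .
$$
\end{propn}
\begin{proof}
Put $\Delta(y)=[y\tp1+1\tp y,r]$. It vanishes on $\bar\kg_0$. Let $x\in\hat\g^1$ and $x'=x-\theta x$. By invariance of the form, the sum defining $\Delta(x+\theta x)$ telescopes to
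$$
\Delta(x+\theta x)=\tfrac12[x'\tp1-1\tp x',\Omega_0].
$$
We have $\Omega_0\in\bar\kg_0\tp\bar\kg_0+\bar\ag\tp\bar\ag$ and $[x',\bar\ag]\subset\bar\kg$. So this element lies in $\bar\kg\tp\bar\g+\bar\g\tp\bar\kg$.

It follows that $R=\bigl((1-\si)\tp(1-\si)\bigr)r$ commutes with $y\tp1+1\tp y$ for the generators $y$ of $\bar\kg$, and hence for all $y\in\bar\kg$. By (d), the algebra $\bar\kg$ is stable under multiplication by $z^t+z^{-t}$. Therefore
$$
(z^t+z^{-t}-w^t-w^{-t})[y\tp1,R]=0,\qquad y\in\bar\kg .
$$
Since $\bar\kg$ spans $\g\tp\C(z)$ and $\g$ has zero centre, $R=0$.
\end{proof}

Finally, we obtain matrix intertwiners with spectral parameter for all proper toric subalgebras.

\begin{corollary}
Suppose that $\g\neq\mathfrak{psl}(m|m)$. Let $V$ be a finite dimensional $\g$-module and $\varrho_z$ the corresponding evaluation representation of $\hat\g$. There is an even invertible $K(z)\in\End(V)\tp\C(z)$ such that
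$$
K(z)\varrho_z(y)=\varrho_z(\theta^{-1}y)K(z),\qquad y\in\kg .
$$
\end{corollary}
\begin{proof}
For such $\g$, all derivations used in Proposition \ref{radical} are inner. Hence $\Upsilon$ is implemented on $V((z^{-1}))$ by conjugation with a convergent product of exponentials. This product is an even invertible solution over $\C((z^{-1}))$. The equations are linear over $\C(z)$, so the determinant is a non-zero polynomial on the space of even rational solutions.
\end{proof}

\end{document}
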